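\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PRA}{\mathbf{PRA}}
\newcommand{\EM}{\mathbf{EM}}
\newcommand{\HOA}{\mathbf{HOA}}
\newcommand{\HOS}{\mathbf{HOS}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\State}{\mathbb{S}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Succ}{\mathsf{succ}}
\newcommand{\wit}{\mathrm{wit}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Sem}[1]{[\![#1]\!]}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\din}{\mathrel{\dot\in}}

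\title{Interactive Realizers for Higher-Order Arithmetic\\ and Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the interactive realizability theorem of Berardi and de'Liguoro to classical arithmetic in all finite types, with full comprehension and Skolem functions for all formulas. Assuming an inaccessible cardinal, we extend it further to a set theory that proves every arithmetical theorem of $\ZFC$. States of knowledge remain finite, and realizers are primitive recursive and composed by merging. One new rule, which compares two evaluations of a formula and backtracks, makes the learning process succeed in whatever order the errors are treated. This gives a terminating substitution method, in the sense of Hilbert, for these theories. The interpretation is complete for truth in $\omega$-models.
\end{abstract}

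\section{Introduction}

A classical proof that some number has a decidable property may pass through statements that no algorithm decides and objects that no algorithm computes. One may still hope to run the proof on guesses about these objects, and to let it point out the wrong guesses that matter. This was Hilbert's plan for the $\varepsilon$-substitution method \cite{HB}. It is also the idea behind the interactive realizability of Berardi and de'Liguoro \cite{BdL}.

In \cite{BdL} the guesses form a finite \emph{state of knowledge}, and the theory is $\PRA+\EM_1$, primitive recursive arithmetic with Skolem functions for $\Sigma^0_1$ formulas. The main theorem of that paper turns each proof into a \emph{realizer}, a convergent function that inspects a state and reports what is missing from it. By repeatedly adding what is reported, one reaches a state where nothing is reported, and there the conclusion of the proof is true.

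The paper closes by proposing an extension to excluded middle at every arithmetical level. This has since been obtained \cite{A12}, and the underlying process has been carried to transfinite levels and to predicative analysis \cite{A11,BdL14}. In second-order logic the interpretation covers the intuitionistic system with excluded middle and Skolem axioms for $\Sigma^0_1$ formulas \cite{A14}. The substitution method has reached certain theories of inductive definitions \cite{Arai03,Arai06,Towsner}. To our knowledge neither approach has reached full classical second-order arithmetic.

The obstacle is impredicativity. The usual processes arrange the guesses in levels, so that the correctness of a guess depends only on lower levels. But the witness for a set quantifier may be defined by a formula containing that very quantifier, and then the levels become circular.

We do without levels. First, membership in a set is guessed like any other fact, so that evaluating a formula never unfolds the definition of a set. Second, each guess is stored with its reason: a formula, and the state in which that formula was found true. Third, when the formula later turns out false, we put its two evaluations side by side and look for the first question that they answer differently. The state with the worse answer receives the better one, and the process continues from that state, which may be an old one. The process never searches for a witness and never consults an ordinal.

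The main result (Theorem~\ref{thr:main}) says that every proof in classical higher-order arithmetic, with Skolem functions for all formulas and at all types, gives a primitive recursive realizer. Every run of the process driven by this realizer ends in a state where the conclusion is true. The central step is the termination of the process (Theorem~\ref{thr:termination}). Its proof joins the convergence argument of \cite{BdL} to Girard's reducibility candidates and to Krivine's treatment of non-extensional choice. We then show that the realizable closed formulas are exactly those true in all $\omega$-models (Theorem~\ref{thr:complete}). Finally, the same process works for set theory (Theorem~\ref{thr:sets}), and so computes witnesses for all $\Pi^0_2$ theorems of $\ZFC$.

Two limits should be stated. The termination proof is set-theoretic and gives no ordinal analysis. Also, our Skolem functions are not required to be extensional, so the axiom of choice of $\ZFC$ is reached through the constructible sets and not directly.

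\section{Higher-order arithmetic with Skolem axioms}
\label{sec:theory}

The \emph{types} are $\N$ and the \emph{relation types} $(\tau_1,\ldots,\tau_k)$, for $k\geq1$ and types $\tau_i$. The quantifier-free language $\Lang_0$ has variables of every type, the primitive recursive function and predicate symbols on $\N$, and the connectives. It also has the atomic formulas $t(t_1,\ldots,t_k)$, called \emph{applications}, where $t$ has type $(\tau_1,\ldots,\tau_k)$ and $t_i$ has type $\tau_i$. Equality is present only at type $\N$.

A \emph{matrix} $G(\vec x)$ is a formula together with a list of distinct variables that includes all its variables. The language $\Lang_{n+1}$ adds to $\Lang_n$:
\begin{itemize}
\item for each matrix $G(\vec x,y)$ of $\Lang_n$, a predicate symbol $\chi_G(\vec x)$ and a function symbol $\varphi_G(\vec x)$ whose result has the type of $y$;
\item for each matrix $G(\vec x,\vec y)$ of $\Lang_n$, with its list so divided and $\vec y$ nonempty, a function symbol $c_G(\vec x)$ whose result has type $(\vec\tau)$, where $\vec\tau$ are the types of $\vec y$.
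\end{itemize}
The index $G$ is part of the name of a symbol and does not count as a subexpression. We put $\Lang=\bigcup_n\Lang_n$. An \emph{expression} is a term or a formula of $\Lang$.

\begin{definition}[The Theory $\HOA$]
The \emph{basic axioms} are the tautologies, the equality axioms at type $\N$ for all formulas of $\Lang$, and the arithmetical axioms of $\PRA$. The \emph{proper axioms} are, for all matrices $G$:
\[\begin{array}{rl@{\qquad\quad}rl}
(\chi) & G(\vec x,y)\to\chi_G(\vec x), &
(\mathrm{in}) & G(\vec x,\vec y)\to c_G(\vec x)(\vec y),\\[1mm]
(\varphi) & \chi_G(\vec x)\to G(\vec x,\varphi_G(\vec x)), &
(\mathrm{out}) & c_G(\vec x)(\vec y)\to G(\vec x,\vec y).
\end{array}\]
The rules, with SUB available at all types, are:
\[\frac{A\to B\quad A}{B}\ \mathrm{MP}\qquad
\frac{A}{A[t/x]}\ \mathrm{SUB}\qquad
\frac{A[0/x]\quad A\to A[\Succ(x)/x]}{A}\ \mathrm{IND}\]
\end{definition}

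Keeping only the type $\N$ and the symbols $\chi_P,\varphi_P$ for primitive recursive $P$ gives the theory $\PRA+\EM_1$ of \cite{BdL}. To see the strength of the whole system, let $\HOA^Q$ be the classical many-sorted theory in $\Lang$ with quantifiers of all types, whose axioms are those of $\HOA$ together with comprehension and induction for all formulas. It contains full second-order arithmetic, and it has a choice function for every formula.

\begin{proposition}\label{prop:quant}
Every formula is equivalent in $\HOA^Q$ to a quantifier-free one. Every quantifier-free theorem of $\HOA^Q$ is derivable in $\HOA$.
\end{proposition}

\begin{proof}
Let $T$ consist of the universal closures of the formulas derivable in $\HOA$. By $(\chi)$ and $(\varphi)$, $T$ proves $\exists y\,G(\vec x,y)\leftrightarrow\chi_G(\vec x)$. So $T$ eliminates quantifiers, starting from the innermost. Comprehension then follows from (in) and (out).

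For induction on a quantifier-free $A(y)$ with parameters $\vec x$, put $K(\vec x,y):=A(y)\wedge\neg A(\Succ(y))$. By $(\chi)$ and IND we derive $A(0)\wedge\neg\chi_K(\vec x)\to A(y)$, and this yields the induction axiom. Thus $T$ axiomatizes $\HOA^Q$.

By Herbrand's theorem, a quantifier-free consequence of $T$ follows tautologically from finitely many substitution instances of derivable formulas. It is therefore derivable by SUB and MP.
\end{proof}

\section{States of knowledge and the interpretation of formulas}
\label{sec:states}

Guesses have to carry their reasons, and reasons mention earlier states. So several notions are defined at once.

\begin{definition}[States of Knowledge]\label{def:states}
The following finite objects are generated by simultaneous induction.
\begin{enumerate}
\item The \emph{values} of type $\N$ are the natural numbers. The values of a relation type $\tau$ are the formal expressions $c_G[\vec v]$ and $\varphi_G[\vec v,a]$, where the symbol has result type $\tau$, the $\vec v$ are values of its argument types, and $a$ is an answer.
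\item A \emph{question} is a tuple $\tuple{\chi_G,\vec v}$, where $\vec v$ are values for the arguments of $\chi_G$, or a tuple $\tuple{v,\vec w}$, where $v$ is a value of type $(\vec\tau)$ and $\vec w$ are values of types $\vec\tau$.
\item A \emph{record} is a triple $\tuple{s,G,\vec v}$ of a state, a matrix, and values for the variables of the matrix. An \emph{answer} is a record or the symbol $\infty$.
\item A \emph{state} is a map from questions to answers which is $\infty$ at all but finitely many questions.
\end{enumerate}
We write $\State$ for the set of states, $\Rec$ for the set of records, and $\bot$ for the state that is $\infty$ everywhere.
\end{definition}

We read $s(q)=\infty$ as saying that $q$ is unanswered in $s$. The state $s[q\mapsto a]$ is $s$ with its answer to $q$ replaced by $a$. If $a=\tuple{s,G,\vec v}$ and the last entry of $\vec v$ is a number, we call this number $\wit(a)$. In all other cases $\wit(a)=0$.

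Fix a standard G\"odel numbering of these objects. Order the records by their codes and put $\infty$ above them all. This is a decidable well-ordering $\prec$ of the answers. It will serve only to choose between two answers already at hand.

\begin{definition}[Interpretation of Terms and Formulas]\label{def:interp}
Let $E$ be an expression with variables among $\vec x$, let $\vec v$ be values for $\vec x$, and let $s$ be a state. The value or truth value $\Sem E(\vec v,s)$ is defined by induction on $E$. Variables, arithmetical symbols and connectives have their usual meaning. If the terms $t,\vec t$ have values $u,\vec u$, then:
\begin{enumerate}
\item $\chi_G(\vec t)$ asks the question $q=\tuple{\chi_G,\vec u}$, and is true if and only if $s(q)\neq\infty$;
\item $\varphi_G(\vec t)$ asks the same question, and has the value $\wit(s(q))$ if its type is $\N$, and $\varphi_G[\vec u,s(q)]$ otherwise;
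\item $c_G(\vec t)$ has the value $c_G[\vec u]$;
\item $t(\vec t)$ asks the question $q=\tuple{u,\vec u}$, and is true if and only if $s(q)\neq\infty$.
\end{enumerate}
The \emph{positions} of $E$ are the occurrences of subexpressions of the forms (1), (2) and (4). We number them $1,\ldots,m$ once and for all, so that each comes before those containing it. The list $q_1,\ldots,q_m$ of the questions they ask is the \emph{trace} of $E$ at $\vec v$ in $s$, and $s(q_1),\ldots,s(q_m)$ is its \emph{list of answers}.
\end{definition}

The trace, the list of answers and the truth value of a record $\tuple{s,G,\vec v}$ are those of $G$ at $\vec v$ in $s$. Definition~\ref{def:interp} also makes sense for a \emph{generalized state}, that is, an arbitrary map from questions to answers. The next lemma holds for these too.

\begin{lemma}\label{lem:eval}
\leavevmode
\begin{enumerate}
\item If $s'$ agrees with $s$ on the trace of $E$ at $\vec v$ in $s$, then $E$ has the same trace and value at $\vec v$ in $s'$.
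\item If $E$ is a formula or a term of type $\N$, then $\Sem E(\vec v,s)$ is determined by the list of answers and the entries of $\vec v$ of type $\N$.
\item Let $\vec v\,'$ be $\vec v$ with the entry for $x$ replaced by $\Sem t(\vec v,s)$. Then $\Sem{E[t/x]}(\vec v,s)=\Sem E(\vec v\,',s)$, and every question in the trace of $E$ at $\vec v\,'$ occurs in the trace of $E[t/x]$ at $\vec v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part is an induction on $E$. For (2), note that arithmetical symbols have only arguments of type $\N$. Every other atomic formula, and every term $\varphi_G(\vec t)$ of type $\N$, is a position whose value is read off from its own answer.
\end{proof}

\section{Convergence and individuals}
\label{sec:convergence}

We use the state monad of \cite{BdL}, which sends a set $X$ to $\State\to X$. Its extension operation takes $f:X\times\State\to Y$ and $\alpha:\State\to X$ to $f^*(\alpha)=\lambda s.\,f(\alpha(s),s)$. Only the order on states is new.

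\begin{definition}[Individuals]
We write $s\sqsubseteq s'$ if $s'(q)\preceq s(q)$ for every question $q$. A sequence $s_0\sqsubseteq s_1\sqsubseteq\cdots$ is called \emph{weakly increasing}. An \emph{individual} of $X$ is a map $\alpha:\State\to X$ that is eventually constant along every weakly increasing sequence.
\end{definition}

\begin{lemma}\label{lem:conv}
\leavevmode
\begin{enumerate}
\item Along a weakly increasing sequence, the answer to each question is eventually constant. These final answers form a generalized state, the \emph{limit} of the sequence.
\item Along such a sequence, the trace and the value of $E$ at a fixed $\vec v$ are eventually those in the limit. In particular they are individuals.
\item A tuple of individuals is an individual. If $\alpha$ is an individual, and $f(x,\cdot)$ is an individual for every $x$, then $f^*(\alpha)$ is an individual.
\end{enumerate}
\end{lemma}

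\begin{proof}
(1) holds because $\prec$ is a well-ordering. For (2), the states of the sequence eventually agree with the limit on the trace of $E$ in the limit, and Lemma~\ref{lem:eval}(1) applies. The first claim of (3) is clear. The second is the density argument of \cite{BdL}: from some point on $\alpha(s_k)$ is a fixed $x$, and from some later point on $f(x,s_k)$ is constant.
\end{proof}

\section{Interactive realizers and the learning process}
\label{sec:process}

\begin{definition}[Interactive Realizers]
An \emph{instance} is a pair $\tuple{A,\vec v}$ of a proper axiom and values for its variables. It is \emph{false in $s$} if $\Sem A(\vec v,s)$ is false. A \emph{realizer} is an individual $r$ whose values are finite sets of instances, such that every member of $r(s)$ is false in $s$. A \emph{zero} of $r$ is a state $s$ with $r(s)=\emptyset$.
\end{definition}

A realizer only reports errors. We now say how they are repaired, in a way that does not depend on the realizer.

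\begin{definition}[Comparison]\label{def:comparison}
Let $e=\tuple{s,G,\vec v}$ and $e'=\tuple{s',G,\vec v\,'}$ be records with the same matrix, with traces $\vec q,\vec q\,'$ and lists of answers $\vec a\neq\vec a\,'$. Let $i$ be least with $a_i\neq a'_i$. The \emph{comparison} of $e$ and $e'$ is the state
\[s'[q'_i\mapsto a_i]\quad\text{if }a_i\prec a'_i,
\qquad\qquad s[q_i\mapsto a'_i]\quad\text{if }a'_i\prec a_i.\]
For all other pairs of records the comparison is the symbol \textsf{error}.
\end{definition}

\begin{definition}[Steps and Runs]\label{def:steps}
To an instance that is false in $s$ we attach a question $q$ and a record $e$:
\[\begin{array}{c|c|c|l}
\text{axiom} & \text{values} & q & \multicolumn{1}{c}{e}\\ \hline
(\chi) & \vec v,w & \tuple{\chi_G,\vec v} & \tuple{s,G,(\vec v,w)}\\
(\varphi) & \vec v & \tuple{\chi_G,\vec v} & \tuple{s,G,(\vec v,w)},\text{ where }w=\Sem{\varphi_G(\vec x)}(\vec v,s)\\
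(\mathrm{in}),(\mathrm{out}) & \vec v,\vec w & \tuple{c_G[\vec v],\vec w} & \tuple{s,G,(\vec v,\vec w)}
\end{array}\]
For $(\chi)$ and (in), $s(q)=\infty$ and $e$ is true. We say that the instance \emph{proposes} the entry $q\mapsto e$. For $(\varphi)$ and (out), $s(q)$ is a record and $e$ is false. We say that the instance \emph{challenges} $s(q)$ with $e$. A \emph{step} of a realizer $r$ from $s$ is one of the following.
\begin{enumerate}
\item \emph{Learning}: add to $s$ a nonempty set of entries proposed by members of $r(s)$, at most one for each question.
\item \emph{Backtracking}: choose a member of $r(s)$ that challenges $s(q)$ with $e$, and move to the comparison of $s(q)$ and $e$.
\end{enumerate}
A \emph{run} is a maximal sequence of consecutive steps. It is \emph{successful} if it is finite and ends in a zero of $r$.
\end{definition}

A run can fail only by being infinite or by reaching \textsf{error}. The steps from $s$ are computable from $s$ and $r(s)$.

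\begin{remark}\label{rem:example}
Let $f$ be primitive recursive with $f(1)<f(0)$. Put $K(x,y):=f(y)<f(x)$ and $G(x):=\neg\chi_K(x)$, so that $G(x)$ says that $f$ has a minimum at $x$. In $\bot$ the formula $G(0)$ is true. So an instance of $(\chi)$ may answer $\tuple{\chi_G}$ with $e=\tuple{\bot,G,0}$, making $\varphi_G$ equal to $0$. Another instance may then answer $\tuple{\chi_K,0}$ with a record $b$ whose witness is $1$. Now $(\varphi)$ fails for $G$, and $e$ is challenged. The two lists of answers are $(\infty)$ and $(b)$, so the comparison is $\bot[\tuple{\chi_K,0}\mapsto b]$. The wrong guess has been withdrawn and the counterexample kept.
\end{remark}

Until the end of the proof of Theorem~\ref{thr:termination} we fix a realizer $r$, and let
\[H=\{s\in\State\mid\text{every run of $r$ from $s$ is successful}\}.\]
If every step from $s$ leads to a member of $H$, then $s\in H$. Our aim is $\bot\in H$. To this end we assign to each question a set of acceptable records, using the domains
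\[D_\N=\mathbb N,\qquad
D_{(\tau_1,\ldots,\tau_k)}=\text{the set of all maps }D_{\tau_1}\times\cdots\times D_{\tau_k}\to\mathcal P(\Rec).\]
The process itself makes no use of these objects.

\begin{definition}[Fitting Records]\label{def:fit}
We define a set $|G|(\vec d)\subseteq\Rec$ for each matrix $G(\vec x)$ and each tuple $\vec d$ from the domains of the types of $\vec x$. The definition is by recursion on the least $n$ such that $G$ is in $\Lang_n$, and has three parts.

\smallskip\noindent\emph{Symbols.} If $|K|$ is already defined, put
\[X_K(\vec d)=\bigcup_d|K|(\vec d,d),\qquad C_K(\vec d)=\lambda\vec d\,'.\,|K|(\vec d,\vec d\,').\]
For an answer $a$, put $F_K(\vec d,a)=\wit(a)$ if $\varphi_K$ has result type $\N$. Otherwise let $F_K(\vec d,a)$ be a chosen $d$ with $a\in|K|(\vec d,d)$ if there is one, and an arbitrary element of the domain if there is none.

\smallskip\noindent\emph{Expressions.} Suppose that $|K|$ is defined for the indices $K$ of all symbols in $E$. Given $\vec d$ and a list $\vec a$ with one answer for each position of $E$, each occurrence of a subterm gets an \emph{abstract value}. Variables are interpreted by $\vec d$, arithmetical symbols as usual, $c_K$ by $C_K$, and an occurrence of $\varphi_K$ at position $i$ by $F_K(\cdot,a_i)$. Each position $i$ also gets a set $B_i$ of records. If $t,\vec t$ have abstract values $d',\vec d\,'$, then
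\[B_i=X_K(\vec d\,')\ \text{ for $\chi_K(\vec t)$ and $\varphi_K(\vec t)$},
\qquad B_i=d'(\vec d\,')\ \text{ for $t(\vec t)$}.\]
Note that $B_i$ depends only on $E$, $\vec d$ and $a_1,\ldots,a_{i-1}$.

\smallskip\noindent\emph{Records.} Let $e=\tuple{s,G,\vec v}$ have trace $\vec q$ and list of answers $\vec a$. Compute the sets $B_i$ from $G$, $\vec d$ and $\vec a$. We say that $e$ \emph{fits} $\vec d$ if:
\begin{enumerate}
\item[(a)] $v_j=d_j$ whenever $x_j$ has type $\N$;
\item[(b)] for each $i$, either $a_i=\infty$ or $a_i\in B_i$;
\item[(c)] for each $i$ and each $b\in B_i$ with $b\prec a_i$, we have $s[q_i\mapsto b]\in H$.
\end{enumerate}
Finally, $|G|(\vec d)$ is the set of true records with matrix $G$ that fit $\vec d$.
\end{definition}

The recursion is legitimate because a matrix of $\Lang_0$ has no indexed symbols, while those in a matrix of $\Lang_{n+1}$ have their indices in $\Lang_n$. We shall use the property
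\begin{equation}\label{eq:choice}
a\in X_K(\vec d)\quad\Longrightarrow\quad a\in|K|(\vec d,F_K(\vec d,a)).
\end{equation}
At a relation type this is how $F_K$ was chosen. At type $\N$ it holds because $a\in|K|(\vec d,d)$ implies $d=\wit(a)$, by (a).

\begin{lemma}[Comparison Lemma]\label{lem:comparison}
If $e\in|G|(\vec d)$, and $e'$ is a false record with matrix $G$ that fits $\vec d$, then the comparison of $e$ and $e'$ is a state in $H$.
\end{lemma}

\begin{proof}
We use the notation of Definition~\ref{def:comparison}. By (a), the tuples $\vec v$ and $\vec v\,'$ have the same entries of type $\N$. The two records have different truth values, so $\vec a\neq\vec a\,'$ by Lemma~\ref{lem:eval}(2). Let $i$ be the first position where the lists differ. Since they agree before $i$, both records have the same set $B_i$.

Suppose that $a_i\prec a'_i$. Then $a_i\neq\infty$, so $a_i\in B_i$ by (b) for $e$. Hence $s'[q'_i\mapsto a_i]\in H$ by (c) for $e'$. The case $a'_i\prec a_i$ is symmetric.
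\end{proof}

\begin{definition}[Sound States]
Each value $v$ denotes an element $v^\circ$ of the domain of its type:
\[n^\circ=n,\qquad c_K[\vec v]^\circ=C_K(\vec v^{\,\circ}),\qquad
\varphi_K[\vec v,a]^\circ=F_K(\vec v^{\,\circ},a).\]
For questions we put $B(\tuple{\chi_K,\vec v})=X_K(\vec v^{\,\circ})$ and $B(\tuple{v,\vec w})=v^\circ(\vec w^{\,\circ})$. A state $s$ is \emph{sound} if $s(q)\in B(q)$ whenever $s(q)\neq\infty$.
\end{definition}

\begin{lemma}\label{lem:denote}
Let $E$ have trace $\vec q$ and list of answers $\vec a$ at $\vec v$ in $s$. Compute abstract values and the sets $B_i$ from $E$, $\vec v^{\,\circ}$ and $\vec a$. Then each occurrence of a subterm $t$ has abstract value $\Sem t(\vec v,s)^\circ$, and $B_i=B(q_i)$ for every $i$.
\end{lemma}

\begin{proof}
The first claim is an induction on $t$. Suppose that $t=\varphi_K(\vec t)$ is at position $i$ and that $\vec t$ have values $\vec u$. Its abstract value is $F_K(\vec u^{\,\circ},a_i)$ by the induction hypothesis. This is the denotation of $\wit(a_i)$ at type $\N$, and of $\varphi_K[\vec u,a_i]$ otherwise. The other cases are immediate. The second claim follows from the first and the definition of $B$.
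\end{proof}

Let $\supp(s)$ be the finite set of questions that occur in the trace of $A$ at $\vec v$ in $s$, for some $\tuple{A,\vec v}\in r(s)$. By Lemma~\ref{lem:conv}(2) and (3), $\supp$ is an individual. A \emph{refinement} of $s$ is a sound state $s'\sqsupseteq s$ that differs from $s$ at some question in $\supp(s)$.

\begin{lemma}\label{lem:progress}
If $s$ is sound and all its refinements are in $H$, then $s\in H$.
\end{lemma}

\begin{proof}
Take a member of $r(s)$, with attached question $q$ and record $e=\tuple{s,G,\vec u}$. Then $q$ and all questions in the trace $\vec q$ of $e$ belong to $\supp(s)$. For $(\varphi)$ this uses Lemma~\ref{lem:eval}(3).

We claim that $e$ fits $\vec u^{\,\circ}$. Condition (a) is trivial. By Lemma~\ref{lem:denote} we have $B_i=B(q_i)$, so (b) follows from the soundness of $s$. If $b\in B(q_i)$ and $b\prec s(q_i)$, then $s[q_i\mapsto b]$ is a refinement of $s$ and hence is in $H$. This is (c).

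Consider a learning step. For each entry $q\mapsto e$ that it adds, $e$ is true, so $e\in|G|(\vec u^{\,\circ})$ by the claim. This set is contained in $B(q)$ in the case of $(\chi)$, and equals $B(q)$ in the case of (in). So the step leads to a refinement of $s$, which is in $H$.

Consider a backtracking step, where $a=s(q)$ is challenged with $e$. By soundness $a\in B(q)$. In the case of (out), $B(q)=|G|(\vec u^{\,\circ})$. In the case of $(\varphi)$, we have $\vec u=(\vec v,w)$ with $w^\circ=F_G(\vec v^{\,\circ},a)$, and $B(q)=X_G(\vec v^{\,\circ})$. Then $a\in|G|(\vec u^{\,\circ})$ by \eqref{eq:choice}. In both cases $a\in|G|(\vec u^{\,\circ})$, while $e$ is false and fits $\vec u^{\,\circ}$. By Lemma~\ref{lem:comparison} the step leads into $H$.

Thus every step from $s$ leads into $H$, and so $s\in H$.
\end{proof}

Call a state \emph{reachable} if it is obtained from $\bot$ by finitely many steps, each using arbitrary instances that are false in the current state. This notion does not depend on $r$.

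\begin{theorem}[Termination]\label{thr:termination}
Every run of a realizer from a reachable state is successful.
\end{theorem}

\begin{proof}
The state $\bot$ is sound. Suppose that $\bot\notin H$. By Lemma~\ref{lem:progress} there is an infinite sequence $\bot=s_0,s_1,\ldots$ of sound states outside $H$, each a refinement of the one before. It is weakly increasing, so $\supp(s_k)$ is eventually a fixed finite set $Q$. By Lemma~\ref{lem:conv}(1), the answers to the questions in $Q$ are eventually constant. This contradicts the definition of refinement. So every run from $\bot$ is successful, and this holds for every realizer.

Now let $s$ be reached from $\bot$ using the finite set $O$ of instances, and put
\[r'(s')=r(s')\cup\{o\in O\mid o\text{ is false in }s'\}.\]
By Lemma~\ref{lem:conv}, $r'$ is a realizer. The steps from $\bot$ to $s$, followed by any run of $r$ from $s$, are consecutive steps of $r'$. So that run is finite and does not reach \textsf{error}. Being maximal, it ends in a zero of $r$.
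\end{proof}

\begin{corollary}[Substitution Method]\label{cor:hilbert}
Given finitely many closed substitution instances $A_j[\vec t_j/\vec x_j]$ of proper axioms, start from $\bot$ and repair false ones, in any order, as in Definition~\ref{def:steps}. After finitely many steps all of them are true.
\end{corollary}

\begin{proof}
Let $r(s)$ consist of those instances $\tuple{A_j,\Sem{\vec t_j}(s)}$ that are false in $s$. This is a realizer by Lemma~\ref{lem:conv}. By Lemma~\ref{lem:eval}(3), all the given formulas are true in its zeros.
\end{proof}

\section{The interactive realizability theorem}
\label{sec:main}

With termination established, proofs can be interpreted along the lines of \cite{BdL}. We fix a \emph{merge}. This is a monoid operation $\otimes$ on finite sets of instances, with unit $\emptyset$, such that $R\otimes R'\subseteq R\cup R'$, and $R\otimes R'=\emptyset$ only if $R=R'=\emptyset$. Union is one example. Another returns its first nonempty argument. By Lemma~\ref{lem:conv}(3), the pointwise merge of two realizers is a realizer, and its zeros are their common zeros.

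\begin{definition}[Interactive Forcing]
Let the variables of $A$ be among $\vec x$, and let $\vec\alpha$ be individuals of the sets of values of their types. We write $r\Vdash\vec\alpha:A$ if $\Sem A(\vec\alpha(s),s)$ is true for every zero $s$ of the realizer $r$.

A \emph{uniform realizer} of $A$ is a function $\rho(\vec v,s)$ such that, for all values $\vec v$, the map $\rho(\vec v,\cdot)$ is a realizer and $\Sem A(\vec v,s)$ is true at each of its zeros $s$.
\end{definition}

If $\rho$ is a uniform realizer of $A$ and $\vec\alpha$ are individuals, then $\rho^*(\vec\alpha)$ is a realizer by Lemma~\ref{lem:conv}(3), and
\begin{equation}\label{eq:lift}
\rho^*(\vec\alpha)\Vdash\vec\alpha:A.
\end{equation}
In the next two lemmas $\vec x$ includes all the variables concerned. We write $\vec v[x:=w]$ for $\vec v$ with the entry for $x$ replaced by $w$.

\begin{lemma}[Axioms]\label{lem:axioms}
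Every axiom of $\HOA$ has a primitive recursive uniform realizer.
\end{lemma}

\begin{proof}
A basic axiom is true at all values in all states. For the equality axioms this follows from Lemma~\ref{lem:eval}(3). So $\rho(\vec v,s)=\emptyset$ will do. For a proper axiom, let $\rho(\vec v,s)$ be the singleton of the instance given by $\vec v$ if that instance is false in $s$, and $\emptyset$ otherwise. Convergence follows from Lemma~\ref{lem:conv}(2). The evaluation of a fixed expression is primitive recursive in $\vec v$ and $s$.
\end{proof}

\begin{lemma}[Rules]\label{lem:rules}
Let $\rho_0$ and $\rho_1$ be uniform realizers of the first and, if present, the second premise of a rule. Then the conclusion has the following uniform realizer:
\begin{align*}
\mathrm{MP}:\quad&\rho(\vec v,s)=\rho_0(\vec v,s)\otimes\rho_1(\vec v,s),\\
\mathrm{SUB}:\quad&\rho(\vec v,s)=\rho_0(\vec v[x:=\Sem t(\vec v,s)],s),\\
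\mathrm{IND}:\quad&\rho(\vec v,s)=\rho_0(\vec v,s)\otimes\rho_1(\vec v[x:=0],s)\otimes\cdots\otimes\rho_1(\vec v[x:=n-1],s),
\end{align*}
where in the last line $n$ is the entry of $\vec v$ for $x$.
\end{lemma}

\begin{proof}
Fix $\vec v$. For MP and IND, $\rho(\vec v,\cdot)$ is a merge of finitely many realizers. So it is a realizer, and each of its zeros $s$ is a zero of all of them. For MP, both premises are then true in $s$, and so is the conclusion. For IND, Lemma~\ref{lem:eval}(3) shows that $A$ is true in $s$ at $\vec v[x:=0]$, and that for $i<n$ its truth at $\vec v[x:=i]$ implies its truth at $\vec v[x:=i+1]$. Hence $A$ is true at $\vec v$.

For SUB, $\rho(\vec v,\cdot)$ is $\rho_0^*(\vec\alpha)$, where $\vec\alpha(s)=\vec v[x:=\Sem t(\vec v,s)]$. These are individuals by Lemma~\ref{lem:conv}(2). The claim follows from \eqref{eq:lift} and Lemma~\ref{lem:eval}(3).
\end{proof}

\begin{theorem}[Interactive Realizability for $\HOA$]\label{thr:main}
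From a derivation of $A(\vec x)$ in $\HOA$ one can compute a uniform realizer $\rho$ of $A$, which is primitive recursive if the merge is. For all individuals $\vec\alpha$ we have $\rho^*(\vec\alpha)\Vdash\vec\alpha:A$. Every run of $\rho^*(\vec\alpha)$ from a reachable state is finite, and ends in a state $s$ such that $\Sem A(\vec\alpha(s),s)$ is true.
\end{theorem}

\begin{proof}
Enlarge $\vec x$ to contain all variables of the derivation, and build $\rho$ by Lemmas~\ref{lem:axioms} and~\ref{lem:rules}. These use only composition and bounded iteration of the merge. Then give the extra variables fixed values, which is possible because every type has a value. Apply \eqref{eq:lift} and Theorem~\ref{thr:termination}.
\end{proof}

\begin{corollary}[Witness Extraction]\label{cor:witness}
Let $P$ be primitive recursive and suppose that $\HOA^Q$ proves $\forall x\exists y\,P(x,y)$. The proof yields a primitive recursive $\rho$ such that, for each $m$, every run of $\rho(m,\cdot)$ from $\bot$ ends in a state $s$ for which $P(m,\wit(s(\tuple{\chi_P,m})))$ holds.
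\end{corollary}

\begin{proof}
By Proposition~\ref{prop:quant}, $\HOA$ derives $P(x,\varphi_P(x))$. Apply Theorem~\ref{thr:main} with union as the merge, recalling that $P$ has its standard meaning in every state.
\end{proof}

\begin{remark}
For a derivation in $\PRA+\EM_1$, every answer other than $\infty$ to a question $\tuple{\chi_P,\vec m}$ in a run from $\bot$ has the form $\tuple{s,P,(\vec m,n)}$ with $P(\vec m,n)$ true. So $(\varphi)$ never fails and only learning steps occur. Erasing $s$ from the records gives increasing sequences of states as in \cite{BdL}. In general the zero that is reached need not extend the starting state, since a false guess may have to be withdrawn.

A derivation of $0=1$ would give a realizer without zeros. So the success of the extracted realizers implies the consistency of $\HOA$. By G\"odel's second theorem it cannot be proved in $\HOA^Q$, let alone by finitist means.
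\end{remark}

Theorem~\ref{thr:termination} holds for all realizers, whether or not they come from derivations. We can say exactly which closed formulas have one. An \emph{$\omega$-model} is a many-sorted structure for $\Lang$ that satisfies the proper axioms and whose sort $\N$ is the standard model of $\PRA$. We adopt the convention that in such a model a function $\varphi_G$ of result type $\N$ is $0$ wherever $\chi_G$ is false.

\begin{theorem}[Completeness]\label{thr:complete}
For a closed formula $A$ the following are equivalent:
\begin{enumerate}
\item $A$ is true in all $\omega$-models;
\item there is a computable realizer in all of whose zeros $A$ is true;
\item there is a realizer in all of whose zeros $A$ is true.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). By Definition~\ref{def:interp}, a generalized state defines a structure whose elements are the values. If no instance is false in it, it is an $\omega$-model. So whenever $A$ is false in a generalized state, some instance is false there. Put $r(s)=\emptyset$ if $A$ is true in $s$. Otherwise let $r(s)$ be the singleton of the false instance with least code. Then $r$ is total and computable.

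Consider a weakly increasing sequence. If $A$ is true in its limit, then $r$ is eventually $\emptyset$. If not, let $o$ be the least instance false in the limit. By Lemma~\ref{lem:conv}(2), eventually $A$ and $o$ are false and the finitely many smaller instances are true. So $r$ is eventually $\{o\}$.

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). Let $r$ be the realizer and $M$ an $\omega$-model. Map values into $M$ by $h(n)=n$, $h(c_G[\vec v])=c_G^M(h\vec v)$ and $h(\varphi_G[\vec v,a])=\varphi_G^M(h\vec v)$. Choose a generalized state $s_M$ that answers exactly the questions whose images under $h$ are true in $M$. When $\varphi_G$ has result type $\N$, choose the answer to $\tuple{\chi_G,\vec v}$ with witness $\varphi_G^M(h\vec v)$. By induction on expressions, $h$ carries evaluation in $s_M$ to evaluation in $M$. In particular no instance is false in $s_M$.

Now $s_M$ is the limit of a weakly increasing sequence of its finite restrictions. Along this sequence $r$ is eventually a fixed set, whose members are false in $s_M$ by Lemma~\ref{lem:conv}(2). So this set is empty, and $A$ is eventually true. Hence $A$ is true in $s_M$ and in $M$.
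\end{proof}

The realizer in the first part of this proof searches blindly, unlike those of Theorem~\ref{thr:main}.

\section{Set theory}
\label{sec:sets}

Add a second base type $\U$ of sets, and form relation types over $\N$ and $\U$. Add to $\Lang_0$ a binary predicate $\din$ on $\U$. Add to $\Lang_1$ a function symbol $z\cap X$ of result type $\U$, where $z$ has type $\U$ and $X$ has type $(\U)$. For each term $t(\vec x,y)$ of $\Lang_n$, with $t$ and $y$ of type $\U$, add to $\Lang_{n+1}$ a function symbol $u_t(\vec x,z)$, with $z$ and the result of type $\U$.

\begin{definition}[The Theory $\HOS$]
Write $S(z,X,y)$ for the matrix $y\din z\wedge X(y)$, and $u$ for $u_t(\vec x,z)$. The theory $\HOS$ has the axioms and rules of $\HOA$ for the enlarged language, and the further proper axioms
\[\begin{array}{rl@{\qquad}rl}
(\mathrm{S1}) & S(z,X,y)\to y\din z\cap X, &
(\mathrm{S2}) & y\din z\cap X\to S(z,X,y),\\[1mm]
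(\mathrm{U1}) & z\din u, &
(\mathrm{U2}) & y\din u\wedge y'\din y\to y'\din u,\\[1mm]
(\mathrm{U3}) & y\din u\to y\cap X\din u, &
(\mathrm{U4}) & y\din u\to t(\vec x,y)\din u.
\end{array}\]
\end{definition}

We define $\HOS^Q$ as before, and Proposition~\ref{prop:quant} holds with the same proof. Set theory without extensionality is known to interpret the usual one \cite{Friedman,K12}. We check this for the present axioms.

\begin{proposition}\label{prop:zfc}
Every arithmetical theorem of $\ZFC$ is a theorem of $\HOS^Q$.
\end{proposition}

\begin{proof}
We argue in $\HOS^Q$. A relation $R$ of type $(\U,\U)$ is a \emph{bisimulation} if $R(x,y)$ implies that every $x'\din x$ has some $y'\din y$ with $R(x',y')$, and every $y'\din y$ has some $x'\din x$ with $R(x',y')$. Write $x\sim y$ if some bisimulation relates $x$ to $y$. Leibniz equality is a bisimulation, and so are converses and composites of bisimulations. Hence $\sim$ is an equivalence relation. Being the largest bisimulation, it holds between $x$ and $y$ exactly when each $\din$-member of either is equivalent to a $\din$-member of the other.

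Read $\sim$ as equality, and define $x\in y$ by $\exists x'\,(x'\din y\wedge x'\sim x)$. Then $\in$ respects equality and is extensional. By (S1) and (S2), Separation holds for every $\sim$-invariant $X$, and so for every formula of set theory.

It remains to find large enough sets, and $u_t(\vec x,z)$ provides them. Union follows from (U1) and (U2). Power Set follows from (U1) and (U3), because each subset of $z$ is equal to some $z\cap X$. Pairing follows from (U1) and (U4), with $t$ one of the variables $\vec x$. If $t$ is a Skolem term for a set-theoretic formula $F(y,y')$, then $u$ contains a witness $y'$ for each $y\in u$ that has one. With (U1) and (U2) this gives Collection. With $z$ empty and $F$ saying that $y'=y\cup\{y\}$, it gives Infinity.

So all axioms of $\mathbf{ZF}$ other than Foundation hold. Passing to the well-founded sets and then to the constructible sets interprets $\ZFC$ without changing $\omega$. By Separation, $\omega$ satisfies induction for every invariant $X$, while $\N$ satisfies induction for every relation. Dedekind's categoricity argument now gives an isomorphism between them, as a relation of type $(\N,\U)$. Hence they satisfy the same arithmetical sentences.
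\end{proof}

The process is extended as follows. The values of type $\U$ are the formal expressions $\varphi_G[\vec v,a]$, $v\cap w$ and $u_t[\vec v,w]$. The symbols $\cap$ and $u_t$ are evaluated formally, like $c_G$. An occurrence of $t\din t'$ is a position. If its arguments have values $w,v$, it asks the new question $\tuple{\din,w,v}$, and it is true when this question is answered.

Instances of (S1) and (S2) are treated like those of (in) and (out), with the matrix $S$ and the question asked by $y\din z\cap X$. A false instance of (U1)--(U4) proposes to answer the question asked by its conclusion with one fixed record, say $\tuple{\bot,0=0,()}$.

\begin{theorem}[Interactive Realizability for $\HOS$]\label{thr:sets}
Assume that there is an inaccessible cardinal. Then Theorems~\ref{thr:termination} and~\ref{thr:main} and Corollaries~\ref{cor:hilbert} and~\ref{cor:witness} hold for $\HOS$. In particular, Corollary~\ref{cor:witness} applies to every sentence $\forall x\exists y\,P(x,y)$ provable in $\ZFC$.
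\end{theorem}

\begin{proof}
Lemmas~\ref{lem:eval}, \ref{lem:conv}, \ref{lem:axioms} and~\ref{lem:rules} are unaffected. We have to extend Definition~\ref{def:fit} and the proof of Lemma~\ref{lem:progress}.

Let $\kappa$ be inaccessible. For $\gamma\leq\kappa$, let $W_\gamma$ consist of the partial maps from $W_\beta$ to the nonempty subsets of $\Rec$, for all $\beta<\gamma$. These sets increase with $\gamma$, are continuous at limits, and have size less than $\kappa$ when $\gamma<\kappa$. Put $D_\U=W_\kappa$, and write $d(d')=\emptyset$ if $d'$ is outside the domain of $d$. A position $t\din t'$ whose arguments have abstract values $d',d$ gets the set $B_i=d(d')$. Correspondingly, $B(\tuple{\din,w,v})=v^\circ(w^\circ)$.

The matrix $S$ is in $\Lang_0$, so $|S|$ is defined before $\cap$ is needed. Interpret $d\cap d''$ as the map $d'\mapsto|S|(d,d'',d')$, restricted to where it is nonempty. A record in $|S|(d,d'',d')$ is true, so by (b) its answer at the position $y\din z$ belongs to $d(d')$. Thus the domain of $d\cap d''$ is contained in that of $d$. In particular,
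\begin{equation}\label{eq:sep}
d\in W_\gamma\quad\Longrightarrow\quad d\cap d''\in W_\gamma.
\end{equation}

To interpret $u_t$ at $(\vec d,d)$, choose $\gamma<\kappa$ with two properties: $d\in W_\gamma$, and for every $d'\in W_\gamma$ and every list of answers, the abstract value of $t$ at $(\vec d,d')$ is in $W_\gamma$. Such a $\gamma$ is obtained as the supremum of $\omega$ closure steps, because there are only countably many lists of answers and $\kappa$ is inaccessible. Interpret $u_t(\vec d,d)$ as the map with domain $W_\gamma$ and constant value $\Rec$.

The new values denote according to these interpretations. Lemmas~\ref{lem:comparison} and~\ref{lem:denote} then hold with the same proofs. In Lemma~\ref{lem:progress}, the axioms (S1) and (S2) are handled exactly like (in) and (out), since for their attached question and record we again have $B(q)=|S|(\vec u^{\,\circ})$.

Finally, take an instance of (U1)--(U4) in $r(s)$, with $s$ sound. Its conclusion asks a question $q=\tuple{\din,w,v}$ in $\supp(s)$, where $v^\circ$ is the constant map $\Rec$ on some $W_\gamma$. We claim that $w^\circ\in W_\gamma$. For (U1) this holds by the choice of $\gamma$. In the other cases the premise $y\din u$ is true in $s$, so by soundness the value of $y$ denotes an element $d'$ of $W_\gamma$.
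\begin{itemize}
\item For (U2), soundness also puts $w^\circ$ in the domain of $d'$, which is contained in $W_\gamma$.
\item For (U3), the claim is \eqref{eq:sep}.
\item For (U4), it follows from Lemma~\ref{lem:denote} and the choice of $\gamma$.
\end{itemize}
Hence $B(q)=\Rec$, and the proposed entry preserves soundness. So every learning step again leads to a refinement, and Lemma~\ref{lem:progress} holds. The remaining proofs are unchanged. The last assertion follows from Proposition~\ref{prop:zfc}.
\end{proof}

Some assumption beyond $\ZFC$ is needed here, because the conclusion implies the consistency of $\ZFC$. The results of the earlier sections use no such assumption.

\section{Related works}

\emph{Interactive realizability and update procedures.}
The state monad, individuals, merges, forcing, and the realizers for MP and IND all come from \cite{BdL}. That paper also mentions a merge that prefers the smaller of two witnesses. The interpretation was extended to Heyting arithmetic with $\EM_1$ in \cite{AB}, and to the second-order version of that system in \cite{A14}. Avigad's update procedures \cite{Avigad} underlie Aschieri's treatment of Peano arithmetic \cite{A12} and of predicative analysis \cite{A11}. Berardi and de'Liguoro study non-monotonic learning over layered knowledge spaces in \cite{BdL13,BdL14}, where they treat non-deterministic operators and prove a completeness theorem. Our Theorem~\ref{thr:complete} is in the spirit of the latter. In these works, learning beyond $\EM_1$ is organized by levels. The comparison of records replaces the levels, and this is what lets us admit impredicative comprehension together with classical logic.

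\medskip\noindent\emph{The $\varepsilon$-substitution method.}
Termination was proved by Ackermann for Peano arithmetic \cite{Ackermann}, by Mints, Tupailo and Buchholz for elementary analysis \cite{MTB}, and by Arai for theories of inductive definitions \cite{Arai03,Arai06}. Mints discusses the obstacles to a second-order method in \cite{Mints}. The process for $\mathbf{ID}_1$ as presented by Towsner \cite{Towsner} anticipates two features of ours: it guesses membership in the inductive set, and it keeps a history from which earlier values are restored. Corollary~\ref{cor:hilbert} concerns a new process, which differs from the classical one even on Peano arithmetic. It does not prove the termination of a previously defined process, and unlike the ordinal analyses just cited it assigns no ordinals.

\medskip\noindent\emph{Games and backtracking.}
Resuming an earlier position with a new piece of information is the basic move of Coquand's semantics of evidence \cite{Coquand}. A record plays the role of a pointer to such a position. Bar recursion \cite{Spector} and the functional of Berardi, Bezem and Coquand \cite{BBC} extract programs from classical analysis by means of higher-type recursion. Our process works on finite tables only.

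\medskip\noindent\emph{Classical realizability.}
That programs can be extracted from proofs in analysis and set theory is not new: Krivine's classical realizability does so with continuations \cite{K03,K12,K21}. Our termination proof borrows from it. The set $H$ acts as a pole, and the domains $D_\tau$ are families of candidates in the sense of Girard \cite{GLT}. Choosing $F_K(\vec d,a)$ as a function of the record $a$, and preferring the record with the smaller code, adapts Krivine's realization of non-extensional choice by the instruction \emph{quote} \cite{K03}. The sets $W_\gamma$ resemble the names of \cite{K12}. What we add is that these ideas prove the termination of a learning process on finite states, in which the proof serves only to report false axioms.

\section{Conclusions}

Interactive realizability extends to higher-order arithmetic and to set theory with no change in how realizers are composed. The additional computational content lies in one rule, the comparison of two evaluations of a formula, and the resulting process succeeds for every realizer and every order of corrections.

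We have not found a direct correction rule for the axiom stating that Skolem functions respect extensional equality. It also remains open whether the process can be measured by ordinals on fragments of second-order arithmetic, in a way that matches their known ordinal analyses.

\end{document}
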